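\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}

\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\A{\mathbf{A}}
\def\D{\mathbf{D}}
\def\E{\mathbf{E}}
\def\Sym{\mathfrak{S}}
\def\T{\mathfrak{T}}
\def\kb{\overline{k}}

\title[Singular del Pezzo surfaces over finite fields]{A uniform construction of singular del Pezzo surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

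\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blache and Hallouin on the arithmetic types of singular del Pezzo surfaces of degree at least three that occur over a given finite field. Cubic surfaces are obtained by blowing up six points along a conic and twisting by an involution; the higher degrees follow by contraction. The types need not be enumerated.

The proof extends the theorem to the fields of even order $q\geq 4$. It also corrects one case: three cubic types, rather than two, are missing over $\F_3$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This article is about the possible actions of Frobenius on the Picard group of a \emph{weak del Pezzo surface}, that is, of a smooth projective surface $X$ with $-K_X$ nef and of positive \emph{degree} $d=K_X^2$. We are interested in the \emph{non ordinary} case, where $-K_X$ is not ample. The irreducible curves orthogonal to $K_X$ are then the $(-2)$-curves, and contracting them produces the \emph{singular del Pezzo surface} $X_s$.

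Over a finite field $\F_q$, the classes of the $(-2)$-curves and the Frobenius action on the geometric Picard lattice make up the \emph{arithmetic type} of $X$. The inverse Galois problem asks which types occur over a given field. For ordinary surfaces it was studied by Rybakov and Trepalin \cite{RT} and by Banwait, Fit\'e and Loughran \cite{BFL}, and solved for $d\geq 2$ by Trepalin and Loughran \cite{Tre,LT}; for $d=1$, see \cite{Kar,dP1}.

The non ordinary case is due to Blache and Hallouin \cite{BH}. They introduced the types, listed them (there are $58$ in degree four and $77$ in degree three), and treated the problem for $d\geq 5$, and for $d=3,4$ when $q$ is odd. Their proof goes through the lists. In degree four it relies on quadratic modules attached to pencils of quadrics, and in degree three on point counts for quartic surfaces, completed by special constructions for $29$ types.

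Our aim is to prove their theorem without these lists. Only three cubic types need a name, and we keep their numbers from \cite[Appendix A]{BH}. Types $1$ and $12$ have trivial Frobenius action, and singularities $\A_1$ and $2\A_1$ respectively. Type $17$ is the type with singularities $2\A_1$ for which Frobenius has characteristic polynomial $(T-1)^3(T+1)^4$.

\begin{theoremintro}\label{main}
Let $\T$ be an arithmetic type of weak, non ordinary del Pezzo surfaces of degree $d$.
\begin{itemize}
\item[1.] If $d\geq 5$, then $\T$ occurs over every finite field.
\item[2.] If $d=4$, then $\T$ occurs over $\F_q$ for every $q\geq 3$.
\item[3.] If $d=3$ and $q\geq 3$, then $\T$ occurs over $\F_q$ if and only if
\[
(q,\T)\notin\{(3,1),\ (3,12),\ (3,17),\ (4,1)\}.
\]
\end{itemize}
\end{theoremintro}

This differs from \cite[Theorem 2]{BH} in two ways. First, $q$ may be even in the last two assertions. Second, the pair $(3,17)$ is not excluded there, so that the existence of such a surface is asserted. That assertion is false, and we give two proofs of this. The omission can be seen in \cite[Section 5.1]{BH}: type $17$ is obtained by blowing up one of $q^2-2q-3$ points, a number which vanishes for $q=3$. Every other assertion of \cite[Theorem 2]{BH} is contained in Theorem \ref{main}.

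We start from degree three, where \cite{BH} ends. If Frobenius fixes a singular point, it fixes its fundamental cycle, which is a root of $\E_6$, and so it lies in the symmetric group $\Sym_6$. The type then prescribes how to blow up the plane along a conic, and an intersection number shows that no unwanted $(-2)$-curve can appear. Hence there is no general position condition to check. If Frobenius moves a singular point, an involution of the cubic moves it back, and a twist reduces us to the first case. Finally, a type of higher degree is a cubic type with some rational exceptional curves, which we contract.

The ingredients have precedents. Describing a singular cubic by six points on a conic, through the projection from a double point, is classical \cite{BW}, \cite[Section 9.2]{Dol}; it is used in \cite[Section 5.2]{BH} for the singularities $\A_1$ and $\A_2$. The equation in Proposition \ref{involution} is also of a classical kind, and automorphisms of singular cubics are computed from such equations in \cite{Vir}. Twisting a cubic by an involution, whose action is found from triples of coplanar lines, is the method of \cite[Section 4]{RT} for smooth cubics with an Eckardt point. Over $\F_2$ we adapt the construction of ordinary quintic surfaces from five points on a conic \cite{codes,Zai}; degree six is deduced from degree five in \cite{Zai}. What we add is to run these constructions directly from an arbitrary type, by means of Lemma \ref{chains} and of the independence statement in Proposition \ref{involution}.

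Section \ref{sec1} contains the definitions and the standard facts that we use. We prove the third assertion of Theorem \ref{main} in section \ref{sec2}, and the first two in section \ref{sec3}. We take from \cite{BH} only the definition of the types and the three numbers above.

\section{Weak and singular del Pezzo surfaces}\label{sec1}

Throughout, $k=\F_q$, and $\sigma$ is the Frobenius automorphism of $\kb/k$. It acts on the geometric points of a surface $X$ over $k$, hence on the curves and on the Picard group of $X\otimes\kb$. We identify an irreducible curve of negative self-intersection with its class, which determines it.

\subsection{Roots and arithmetic types}

For $2\leq r\leq 6$, let $\Lambda_r$ be the lattice with orthogonal basis $E_0,\dots,E_r$, where $E_0^2=1$ and $E_i^2=-1$ for $i\geq1$. Put $K=-3E_0+E_1+\dots+E_r$, and let $W_r$ be the group of isometries fixing $K$. A class $E$ is \emph{exceptional} if $E^2=E\cdot K=-1$. A class $\alpha$ is a \emph{root} if $\alpha^2=-2$ and $\alpha\cdot K=0$.

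A \emph{root basis} is a nonempty, linearly independent set $\Delta$ of roots with $\alpha\cdot\beta\geq0$ for $\alpha\neq\beta$. The connected components of its intersection graph are Dynkin diagrams. Each component $\Delta_0$ has a \emph{highest root} $\theta$, which satisfies
\begin{equation}\label{highest}
\theta=\sum_{\alpha\in\Delta_0}n_\alpha\alpha\quad\text{with } n_\alpha\geq1,
\qquad \theta\cdot\alpha\leq0\quad\text{for all }\alpha\in\Delta .
\end{equation}

A weak del Pezzo surface $X$ of degree $9-r$ admits a \emph{marking}, that is, an isometry $\Pic(X\otimes\kb)\simeq\Lambda_r$ sending $K_X$ to $K$. Its $(-2)$-curves, if there are any, form a root basis \cite[III]{Dem}.

\begin{definition}
An \emph{arithmetic type} of degree $9-r$ is a $W_r$-orbit of pairs $(\Delta,w)$, where $\Delta\subset\Lambda_r$ is a root basis and $w\in W_r$ preserves $\Delta$. A weak del Pezzo surface over $k$ \emph{realizes} $(\Delta,w)$ if, for some marking, its set of $(-2)$-curves is $\Delta$ and $\sigma$ acts as $w$. We then say that the type \emph{occurs} over $k$.
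\end{definition}

Equivalently, as in \cite{BH}, a type is an orbit of root bases together with a conjugacy class in the stabilizer. The only non ordinary surface of degree $d\geq8$ is the Hirzebruch surface $F_2$. It has one type and exists over every field, so we assume $d\leq7$ from now on.

We use the following standard facts.
\begin{itemize}
\item[(F1)] For $r=4,5,6$, the group $W_r$ is the Weyl group of $\A_4,\D_5,\E_6$, generated by the reflections in the roots. It is transitive on roots and on exceptional classes. Up to sign, the roots of $\Lambda_6$ are the $E_i-E_j$, the $E_0-E_i-E_j-E_l$, and $2E_0-E_1-\dots-E_6$. The stabilizer of this last root is the group $\Sym_6$ permuting $E_1,\dots,E_6$ \cite[Section 8.2]{Dol}.
\item[(F2)] On a weak del Pezzo surface, an exceptional class is a $(-1)$-curve if and only if its product with every $(-2)$-curve is nonnegative \cite[III, Th\'eor\`eme 2 and its corollary]{Dem}.
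\end{itemize}

\begin{lemma}\label{contract}
Let $X$ realize $(\Delta,w)$, and let $E$ be an exceptional class such that $wE=E$ and $E\cdot\alpha\geq0$ for all $\alpha\in\Delta$. Then there is a weak del Pezzo surface over $k$ with geometric Picard lattice $E^\perp$, canonical class $K-E$, set of $(-2)$-curves $\Delta\cap E^\perp$, and Frobenius action $w|_{E^\perp}$.
\end{lemma}

\begin{proof}
By (F2), $E$ is a $(-1)$-curve. It is defined over $k$; let $Y$ be its contraction. If an irreducible curve $\Gamma$ on $Y\otimes\kb$ has strict transform $\Gamma'$, then $-K_Y\cdot\Gamma=-K_X\cdot\Gamma'+E\cdot\Gamma'$. Both terms are nonnegative, and both vanish exactly when $\Gamma'\in\Delta\cap E^\perp$.
\end{proof}

\subsection{Anticanonical models}

We need these only in degree three.
\begin{itemize}
\item[(F3)] If $d=3$, then $X_s$ is a normal cubic surface in $\P^3$, and the anticanonical morphism $X\to X_s$ is its minimal resolution. Over $\kb$, it contracts each component of $\Delta$ to a rational double point of the same Dynkin type, and it maps the $(-1)$-curves bijectively to the lines of $X_s$ \cite[V]{Dem}. In any characteristic, a rational double point has type $\A_1$ if and only if its projectivized tangent cone is a smooth conic \cite[\S 24]{Lip}.
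\end{itemize}

\begin{remark}
The other theorem stated in the introduction of \cite{BH} gives the zeta function of $X_s$ (see also \cite[Proposition 24]{Kap}). We do not use it, but its proof can be recalled in a few lines. Weil's formula \cite[Theorem 27.1]{Man} reads
\begin{equation}\label{weil}
\#X(\F_{q^n})=q^{2n}+q^n\Tr\big(\sigma^n\,|\,\Pic(X\otimes\kb)\big)+1 .
\end{equation}
The fiber of $X\to X_s$ over a singular $\F_{q^n}$-point is a tree of projective lines. By the trace formula it has $1+Nq^n$ points over $\F_{q^n}$, where $N$ counts its components fixed by $\sigma^n$. Hence $\#X(\F_{q^n})-\#X_s(\F_{q^n})=q^n\Tr(\sigma^n\,|\,\Z\Delta)$. As $\Pic(X_s\otimes\kb)=\Delta^\perp$ by \cite[Proposition 1]{Bri}, formula \eqref{weil} holds for $X_s$ as well. This is \cite[Theorem 1]{BH}.
\end{remark}

\section{Construction of surfaces of degree three}\label{sec2}

In this section $q\geq3$, and $\Delta$ is a root basis in $\Lambda_6$.

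\subsection{A normal form for root bases}

Choose a component of $\Delta$, with highest root $\theta$. By (F1) we may assume that
\begin{equation}\label{theta}
\theta=2E_0-E_1-\dots-E_6,\qquad\text{that is,}\qquad -K=E_0+\theta .
\end{equation}
The \emph{degree} $\alpha\cdot E_0=-\alpha\cdot\theta$ of any $\alpha\in\Delta$ is nonnegative by \eqref{highest}. Let $\Delta^+$ be the set of elements of $\Delta$ of positive degree. They have the form
\[
\alpha=(\deg\alpha)E_0-\sum_{i\in I_\alpha}E_i,\qquad \#I_\alpha=3\deg\alpha .
\]
The other elements of $\Delta$ have the form $E_i-E_j$, and we record each of them by an arrow $i\to j$.

\begin{lemma}\label{chains}
\begin{itemize}
\item[(a)] The arrows split $\{1,\dots,6\}$ into disjoint chains $i\to\dots\to j$, possibly with a single index. We call $i$ the \emph{head} and $j$ the \emph{tail} of the chain.
\item[(b)] Either $\Delta^+=\{\theta\}$, or $\Delta^+$ consists of one or two roots of degree one.
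\item[(c)] If $i\to j$ and $j\in I_\alpha$, then $i\in I_\alpha$.
\item[(d)] Every head lies in some $I_\alpha$. At most one index lies in two of the $I_\alpha$, and it is a head.
\end{itemize}
\end{lemma}

\begin{proof}
Two arrows with the same source, or the same target, would give roots with product $-1$, and a cycle would give a linear relation. This proves (a). The set $\Delta^+$ lies in the chosen component, since the others are orthogonal to $\theta$. Taking degrees in \eqref{highest} gives $\sum_{\Delta^+}n_\alpha\deg\alpha=2$, whence (b). Assertion (c) is the inequality $\alpha\cdot(E_i-E_j)\geq0$.

If $i$ is a head, the coefficient of $E_i$ is nonnegative in each element of $\Delta\setminus\Delta^+$, and it is $-1$ in $\theta$. So $i$ lies in some $I_\alpha$ by \eqref{highest}. Finally, distinct $\alpha,\beta\in\Delta^+$ satisfy $0\leq\alpha\cdot\beta=1-\#(I_\alpha\cap I_\beta)$. There is thus at most one common index, and it is a head by (c).
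\end{proof}

\subsection{Blowing up along a conic}

\begin{proposition}\label{conic}
Let $w\in W_6$ preserve $\Delta$ and fix $\theta$. Then $(\Delta,w)$ occurs over $k$, unless
\begin{equation}\label{bad}
w=1,\qquad \theta\in\Delta\qquad\text{and}\qquad 7-\#\Delta>q+1,
\end{equation}
in which case it does not.
\end{proposition}

Condition \eqref{bad} means that $w=1$, and that either $\Delta$ has type $\A_1$ and $q\in\{3,4\}$, or $\Delta$ has type $2\A_1$ and $q=3$. These are the pairs $(q,\T)=(3,1),(4,1),(3,12)$.

\begin{proof}
If $\theta\in\Delta$, there are $\#\Delta-1$ arrows, hence $7-\#\Delta$ chains. Suppose moreover that a surface realizes $(\Delta,1)$. By (F2), the classes $E_j$, for $j$ a tail, are disjoint $(-1)$-curves defined over $k$. Each meets the smooth rational curve $\theta$ in a single point, which is rational. So $7-\#\Delta\leq q+1$, and the types \eqref{bad} do not occur.

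Assume now that \eqref{bad} does not hold. By (F1), $w$ is a permutation of the indices. It preserves the arrows, and $w(I_\alpha)=I_{w\alpha}$.

\smallskip
\emph{Step 1: the heads.} We choose distinct smooth curves $C_\alpha\subset\P^2$ of degree $\deg\alpha$, for $\alpha\in\Delta^+$, and distinct points $p_i\in\P^2(\kb)$, for the heads $i$, such that
\begin{equation}\label{incidence}
\sigma(C_\alpha)=C_{w\alpha},\qquad \sigma(p_i)=p_{w(i)},\qquad p_i\in C_\alpha\iff i\in I_\alpha .
\end{equation}
Over a finite field with at least three elements, the affine line has at least three closed points of degree $2$, two of degree $3$, and one of each higher degree. Therefore a permutation of at most six letters is induced by Frobenius on distinct points of an affine or projective line, as soon as the line has enough rational points for the fixed letters.

If $\Delta^+=\{\theta\}$, take a smooth conic $C_\theta\simeq\P^1$ over $k$. If $w$ fixed more than $q+1\geq4$ heads, it would be the identity and \eqref{bad} would hold. So the heads can be placed on $C_\theta$.

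Otherwise take one or two lines, defined over $k$ if $w$ fixes the elements of $\Delta^+$, and conjugate over $\F_{q^2}$ if it exchanges them. A head lying in two of the $I_\alpha$ is fixed by $w$, and goes to the intersection point. At most three other heads have to be placed on each line, away from the other line. For lines defined over $k$, this is possible since $q\geq3$. For conjugate lines, do it on one of them for the permutation $w^2$ over $\F_{q^2}$, and put $p_{w(i)}=\sigma(p_i)$ on the other.

\smallskip
\emph{Step 2: the other indices.} We blow up the heads and proceed along the chains: if $i\to j$, the next center $p_j$ is a point of the exceptional curve of $p_i$. Call \emph{special} the strict transforms of the $C_\alpha$ and of the exceptional curves already created. We maintain \eqref{incidence}, for strict transforms, and the following property, which holds for heads: at most two special curves pass through $p_i$, and they are transversal there.

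These curves mark at most two points on the exceptional curve of $p_i$, a different one for each curve. If $j$ lies in some $I_\alpha$, then $\alpha$ is unique and $i\in I_\alpha$ by Lemma \ref{chains}; we take for $p_j$ the point marked by $C_\alpha$. Otherwise we take an unmarked point. This can be done compatibly with $\sigma$. Indeed, the $w$-orbits of $i$ and $j$ have the same length $m$, and the exceptional curve of $p_i$ is a projective line over $\F_{q^m}$. In the first case $w^m\alpha=\alpha$, so that $p_j$ is defined over $\F_{q^m}$; in the second we can choose it so, because $q^m+1>2$. We then put $p_{w^n(j)}=\sigma^n(p_j)$. Both properties are preserved.

\smallskip
\emph{Step 3: the type.} The surface $X$ obtained by blowing up the six points is defined over $k$. Mark it by the pull-back $E_0$ of a line and the total transforms $E_i$ of the exceptional curves. Then $\sigma$ acts as $w$. The strict transform of $C_\alpha$ has class $\alpha$. That of the exceptional curve of $p_i$ has class $E_i-E_j$ if $i\to j$, and $E_i$ if $i$ is a tail. In particular, the elements of $\Delta$ are $(-2)$-curves.

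Let $\Gamma$ be any other irreducible curve. If it is contracted in $\P^2$, it is some $E_i$, and $-K\cdot\Gamma=1$. If not, then $E_0\cdot\Gamma>0$, while $\theta\cdot\Gamma\geq0$ by \eqref{highest}; so $-K\cdot\Gamma>0$ by \eqref{theta}. Hence $X$ is a weak del Pezzo surface whose set of $(-2)$-curves is exactly $\Delta$.
\end{proof}

\subsection{Exchanging two singular points}

Suppose that $\theta'$ is the highest root of another component of $\Delta$, of the same Dynkin type as that of $\theta$. Note that marked surfaces over $\kb$ with set of $(-2)$-curves $\Delta$ exist, by Proposition \ref{conic} applied to $(\Delta,1)$ over $\F_{q^2}$.

\begin{proposition}\label{involution}
There is an involution $u\in W_6$, preserving $\Delta$ and exchanging $\theta$ and $\theta'$, which is induced by an automorphism of every marked weak del Pezzo surface over $\kb$ whose set of $(-2)$-curves is $\Delta$.
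\end{proposition}

\begin{proof}
Let $X$ be such a surface. Choose coordinates $(x:y:z:t)$ such that the singular points of $X_s$ attached to $\theta$ and $\theta'$ are $P=(1:0:0:0)$ and $P'=(0:1:0:0)$. The equation of $X_s$ is then
\[
xy\,l(z,t)+x\,a(z,t)+y\,b(z,t)+c(z,t)=0 .
\]
The linear form $l$ is nonzero, since $X_s$ is not singular along the line $PP'$, and we may assume that $l=z$. Adding suitable linear forms in $z,t$ to $x$ and $y$, we reach an equation
\[
xyz+t^2(\lambda x+\mu y)+c'(z,t)=0 .
\]
The tangent cones at $P$ and $P'$ are $yz+\lambda t^2=0$ and $xz+\mu t^2=0$. As the two points have the same type, (F3) shows that $\lambda$ and $\mu$ are both zero or both nonzero. Replacing $(x,y)$ by $(sx,s^{-1}y)$, we can assume that $\lambda=\mu$. The exchange of $x$ and $y$ is now an involution $\iota$ of $X_s$. It exchanges $P$ and $P'$, and preserves every plane through $PP'$. It lifts to the minimal resolution $X$; let $u$ be its action on $\Lambda_6$.

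It remains to see that $u$ does not depend on $X$. Let $\ell\neq PP'$ be a line of $X_s$ through $P$. The plane spanned by $\ell$ and $P'$ cuts $X_s$ along the three distinct lines $PP'$, $\ell$ and $\iota(\ell)$. Therefore
\begin{equation}\label{third}
\text{$\iota(\ell)$ is the only line of $X_s$ through $P'$, other than $PP'$, that meets $\ell$.}
\end{equation}
Also, $\iota$ preserves $PP'$. Now all these incidences can be read from $\Delta$. By (F2) and (F3), the lines are the exceptional classes that are nonnegative on $\Delta$. A line passes through a singular point when it is not orthogonal to the corresponding component. Two lines meet when their product is positive or they pass through a common singular point. So the image under $u$ of each line through $P$ is independent of $X$. This applies to $E_j$ for every tail $j$, since $E_j\cdot\theta=1$.

If a second surface gives the element $v$, then $v^{-1}u$ fixes $\theta$ and preserves $\Delta$. It is thus a permutation of the indices preserving the arrows. It fixes every tail, so it is the identity.
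\end{proof}

\begin{lemma}\label{twist}
Let $w\in W_6$ preserve $\Delta$. Then $(\Delta,w)$ occurs over $k$ if and only if $(\Delta,uw)$ does.
\end{lemma}

\begin{proof}
Let $X$ realize $(\Delta,w)$, and let $\iota$ be an automorphism of $X\otimes\kb$ inducing $u$, defined over $\F_{q^m}$ say. Then $(\iota\sigma)^m=g\sigma^m$, where $g$ is an automorphism defined over $\F_{q^m}$. It commutes with $\sigma^m$, and it has finite order $n$ because it acts on $X_s$ as an element of $\PGL_4(\F_{q^m})$. Thus $(\iota\sigma)^{mn}=\sigma^{mn}$, and $\sigma\mapsto\iota$ defines a continuous cocycle. By Galois descent for projective varieties \cite[III.1.3]{Ser}, there is a $k$-form of $X$ on which Frobenius acts as $\iota\sigma$. It realizes $(\Delta,uw)$. The converse follows from $u^2=1$.
\end{proof}

\subsection{Type 17 and the end of the proof}

Let us compute $u$ when $\Delta=\{\theta,\theta'\}$ has type $2\A_1$. We may take $\theta'=E_1-E_2$. The line $PP'$ is $E_2$, and \eqref{third} gives $u(E_j)=E_0-E_1-E_j$ for $3\leq j\leq6$. So $u$ fixes the three independent classes $K$, $E_2$, $\theta+\theta'$, and it changes the sign of the four independent classes $\theta-\theta'$, $E_3-E_4$, $E_4-E_5$, $E_5-E_6$. Its characteristic polynomial is $(T-1)^3(T+1)^4$, and $(\Delta,u)$ is type $17$.

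\begin{proof}[Proof of the third assertion of Theorem \ref{main}]
The pairs $(3,1)$, $(4,1)$ and $(3,12)$ are excluded by Proposition \ref{conic}. By Lemma \ref{twist}, types $12$ and $17$ occur over the same fields, which excludes $(3,17)$.

Consider any other case, represented by $(\Delta,w)$. If $w\theta=\theta$, it occurs by Proposition \ref{conic}. Otherwise apply Proposition \ref{involution} to $\theta'=w\theta$. Then $uw$ fixes $\theta$. The pair $(\Delta,uw)$ does not satisfy \eqref{bad}: as $\Delta$ has at least two components, this would mean that $q=3$, that $\Delta$ has type $2\A_1$ and that $w=u$. Hence $(\Delta,uw)$ occurs by Proposition \ref{conic}, and $(\Delta,w)$ occurs by Lemma \ref{twist}.
\end{proof}

\begin{remark}
Since the case $(3,17)$ contradicts \cite{BH}, we confirm it by counting points. A surface realizing type $17$ has $q^2-q+1$ rational points by \eqref{weil}. The $(-1)$-curves $E_2$ and $E_0-E_1-E_2=-K-2E_2-\theta-\theta'$ are defined over $k$ and meet once, so they carry $2q+1$ rational points. For $3\leq j\leq6$, the conjugate curves $E_j$ and $E_0-E_1-E_j$ meet in one rational point. These four curves $E_j$ are disjoint from each other and from the first two curves. Thus $q^2-q+1\geq2q+5$, which fails for $q=3$.
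\end{remark}

\section{Construction of surfaces of degree at least four}\label{sec3}

A pair $(\Delta,w)$ in $\Lambda_r$, with $r\leq5$, can be viewed in $\Lambda_{r+1}$ by letting $w$ fix $E_{r+1}$. If this \emph{extension} occurs over $k$, then so does the original pair, by Lemma \ref{contract} with $E=E_{r+1}$.

\subsection{Degree four}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
Let $q\geq3$, and let $(\Delta,w)$ be a pair in $\Lambda_5$. We are done unless its extension has type $1$, $12$ or $17$.

In the first two cases $w=1$, and we blow up a point of a $(-1)$-curve instead. By (F1) we may assume that $\Delta$ contains $E_4-E_5$. If it contains a second root $\beta$, which is orthogonal to the first, we may also assume that $\beta\cdot E_5\geq0$, after applying the reflection in $\beta$ if necessary. Then $\Delta'=\Delta\cup\{E_5-E_6\}$ is a root basis in $\Lambda_6$. It contains two adjacent roots, so $(\Delta',1)$ occurs by Proposition \ref{conic}. Lemma \ref{contract} with $E=E_6$ gives a surface realizing $(\Delta,1)$.

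In the last case the extension is $(\Delta,u)$, with $u$ as in Proposition \ref{involution}. Let $Y$ be a quartic surface over $k$ realizing $(\Delta,1)$, as just constructed; we twist it. The class $E_6$ is fixed by $u$ and orthogonal to $\Delta$. In the normal form used for type $17$ above, the exceptional classes orthogonal to $\Delta$ are $E_0-E_1-E_2$ and the $E_0-E_i-E_j$ with $3\leq i<j\leq6$. The latter are not fixed by $u$, since they are not orthogonal to all of $E_3-E_4$, $E_4-E_5$, $E_5-E_6$. Hence the class to be contracted is determined, and there is only one quartic type whose extension has type $17$. So it suffices to treat the following pair, whose extension has the required characteristic polynomial:
\[
\Delta=\{E_0-E_1-E_2-E_3,\ E_4-E_5\},\qquad w=s_{E_2-E_3}\,s_{E_1-E_5}\,s_{E_0-E_2-E_3-E_4}\,s_{E_0-E_1-E_4-E_5}.
\]
Here $w$ is a product of reflections in four orthogonal roots, and it exchanges the two elements of $\Delta$. It fixes $f=E_0-E_4$, and it sends $E_j$ to $f-E_j$ for $j=1,2,3,5$.

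We take the following model for $Y$. Choose four rational points $a_1,a_2,a_3,a_5$ of $\P^1$, and blow up $\P^1\times\P^1$ at $(a_1,0)$, $(a_2,0)$, $(a_3,\infty)$, $(a_5,\infty)$. The strict transforms $R$, $R'$ of $\P^1\times\{0\}$, $\P^1\times\{\infty\}$ are disjoint $(-2)$-curves, and $-K_Y=R+R'+2f$, where $f$ is now a fiber of the first projection. Each of the four singular fibers consists of two $(-1)$-curves, one meeting $R$ and one meeting $R'$. It follows that $-K_Y$ is positive on every irreducible curve other than $R$ and $R'$. Let $E_j$ be the component over $a_j$ that meets $R$ for $j=1,2,3$, and $R'$ for $j=5$. With $E_4=R'+E_5$ and $E_0=f+E_4$ we get a marking, for which $\{R,R'\}=\Delta$.

Let $h$ be a function on $\P^1$, defined over $k$, with divisor $a_1+a_2-a_3-a_5$. The involution $(x,y)\mapsto(x,h(x)/y)$ is an automorphism of $Y$. Indeed, near a singular fiber $Y$ is the conic bundle $UV=h^{\pm1}W^2$, with $U/W=y^{\pm1}$, and the involution exchanges $U$ and $V$. It exchanges $R$ and $R'$, and the two components of each singular fiber, so it acts as $w$. The quadratic twist of $Y$ by this involution realizes $(\Delta,w)$.
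\end{proof}

\subsection{Degree at least five}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
By extension, degrees six and seven follow from degree five, and degree five follows from degree four when $q\geq3$. There remains degree five over $\F_2$.

The class $C=2E_0-E_1-\dots-E_5\in\Lambda_5$ is exceptional, so (F1) allows us to identify $\Lambda_4$ with $C^\perp$. As $-K=E_0+C$, the roots of $C^\perp$ are the $E_i-E_j$, and $W_4$ becomes $\Sym_5$. As in Lemma \ref{chains}(a), a pair $(\Delta,w)$ is then a splitting of $\{1,\dots,5\}$ into at most four chains, with a permutation $w$ preserving the arrows.

Suppose that we can place the heads at distinct points $p_i$ of a smooth conic over $\F_2$, with $\sigma(p_i)=p_{w(i)}$. Blow them up and, for each arrow $i\to j$ in turn, blow up the point $p_j$ above $p_i$ on the strict transform of the conic. This strict transform ends up as a $(-1)$-curve of class $C$. Any other irreducible curve $\Gamma$ not contracted in $\P^2$ satisfies $-K\cdot\Gamma\geq E_0\cdot\Gamma>0$. So we get a weak del Pezzo surface with $(-2)$-curves $\Delta$ and Frobenius action $w$, and we conclude by Lemma \ref{contract} with $E=C$.

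The conic has three rational points, and closed points of degrees two and three. This suffices for three heads or fewer. If there are four, then $w$ fixes the head of the only chain with two indices, and this suffices again unless $w=1$.

We are left with $w=1$ and $\Delta$ of type $\A_1$, which is a single type by (F1). Blow up the three rational points of a line of $\P^2$, and a rational point outside it. The strict transform $\alpha$ of the line is a $(-2)$-curve, and $-K=\alpha+E_0+(E_0-E_4)$ with $E_0-E_4$ nef. As before, $-K$ is positive on every other irreducible curve. This surface realizes the last type.
\end{proof}

\medskip
\noindent\textbf{Attribution for section 3.1.} The twisted conic bundle that realizes the last quartic type is the classical Iskovskikh surface; see D. F. Coray and M. A. Tsfasman, \emph{Arithmetic on singular Del Pezzo surfaces}, Proc. London Math. Soc. (3) \textbf{57} (1988), 25--87.

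\end{document}
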